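\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\hyp}{\operatorname{H}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\di}{\partial_\infty}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
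\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Incidence axioms for real planes and deformations
of complex hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the complete simply connected Riemannian $n$-manifolds that
carry a system of totally geodesic surfaces of codimension at most $n/4$.
Nothing is assumed about curvature, volume or isometries. This gives the
classification of Hadamard manifolds with curvature $\le-1$ and constant
hyperbolic rank $\ge 3n/4-1$. They are the real and quaternionic hyperbolic
spaces and certain quotients of anti-de Sitter space, among which are
deformations of complex hyperbolic space.
\end{abstract}

\section{Introduction}

We study to what extent a rank one symmetric space is determined by the
incidence pattern of its real planes, when no symmetry is given in advance.

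Let $M$ be a Hadamard manifold with sectional curvature $\sec\le-1$. Its
boundary at infinity $\di M$ is a compact Ptolemy space. The $\R$-circles
of $\di M$, that is, the M\"obius copies of $\R\cup\{\infty\}$, are exactly
the boundaries of the totally geodesic planes $\hyp^2\subset M$, see
\cite{Bo}, \cite{FS}. Buyalo and Schroeder \cite{BS} recognized
$\di\C\hyp^m$ among compact Ptolemy spaces by four axioms on $\R$-circles
and $\C$-circles. We work in the interior and keep only the real planes.
It turns out that they determine $\bH\hyp^m$ for $m\ge3$, that they do not
determine $\C\hyp^m$, and that the other spaces which occur can be listed.

\subsection{Incidence axioms}

Throughout, $M$ is a smooth connected Riemannian manifold of dimension
$n\ge3$. A {\em system of planes of codimension $c$} on $M$ assigns to every
nonzero $v\in T_pM$, smoothly in $(p,v)$, a linear subspace
$E(v)\subset T_pM$ of codimension $c$, subject to two axioms. A plane
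spanned by $v$ and some $w\in E(v)$ is called {\em admissible}.

\begin{itemize}
\item[(I)] Incidence axiom: $v\in E(v)$, and $v\in E(w)$ for every nonzero
$w\in E(v)$.
\item[(P)] Axiom of planes: every admissible plane is tangent to a totally
geodesic surface all of whose tangent planes are admissible.
\end{itemize}

The surfaces need not be complete, and their curvature is not prescribed.
Thus the axioms refer only to the unparametrized geodesics of $M$. The real
planes of the real, complex and quaternionic hyperbolic spaces form systems
of codimension $0$, $1$ and $3$.

\subsection{Main results}

For even $n$ we consider the following Killing fields $K$ on a space $Q$ of
constant curvature and dimension $n+1$.

\begin{itemize}
\item[(a)] $Q$ is anti-de Sitter space, and $K\in\so(n,2)$ is an invertible
matrix whose Killing field is everywhere timelike.
\item[(b)] $Q=\hyp^{n+1}$, and $K\in\so(n+1,1)$ is an invertible matrix.
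\item[(c)] $Q=\R^{n+1}$, and $K$ generates a screw motion with nonzero
translation along the axis and rotational part of rank $n$.
\end{itemize}

We denote by $M_K$ the orbit space of $K$ in the universal covering of $Q$.
It is a complete Riemannian manifold, see
Proposition~\ref{pro:one_field}.

\begin{thm}\label{thm:main}
Let $M$ be complete and simply connected, with a system of planes of
codimension $c\le n/4$. Then, up to scaling, $M$ is one of the spaces
$$S^n,\quad \R^n,\quad \hyp^n,\quad \C P^{n/2},\quad \bH P^{n/4},\quad
\bH\hyp^{n/4},$$
or a space $M_K$ of type (a), (b) or (c). Each of these spaces carries a
system of planes of codimension $0$, $1$ or $3$.
\end{thm}

Behind it is a local statement. Fat quotients are defined in
sect.~\ref{subsect:fat}.

\begin{thm}\label{thm:local}
If $M$ has a system of planes of codimension $c\le n/4$, then $M$ is locally
a fat quotient of a pseudo-Riemannian space of constant curvature by a Lie
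group of dimension $r\le c$.
\end{thm}

The {\em hyperbolic rank} of a complete geodesic is the dimension of the
space of parallel normal fields that make curvature $-1$ with it.

\begin{thm}\label{thm:rank}
Let $M$ be complete and simply connected, and assume that all its geodesics
have the same hyperbolic rank $k\ge 3n/4-1$.
\begin{itemize}
\item[(i)] If $\sec\le-1$, then $M$ is $\hyp^n$, or $M_K$ of type (a), or
$\bH\hyp^{n/4}$. The rank is $n-1$, $n-2$, $n-4$ respectively, and
$\sec\ge-4$ in all cases.
\item[(ii)] If $\sec\ge-1$, then $M$ is $\hyp^n$ or $M_K$ of type (b).
\end{itemize}
For $n\ne8,16,24,32$ it suffices to assume $k\ge n/2$.
\end{thm}

The basic examples of type (a) are as follows. Let $m\ge2$ and
$\la\in(0,1]^m$. On $\C\oplus\C^m$ with the form $-|z_0|^2+|z'|^2$ take
$K=\operatorname{diag}(i,i\la_1,\dots,i\la_m)$, and put $M_\la=M_K$. For
$\la=(1,\dots,1)$ this is $\C\hyp^m$.

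\begin{thm}\label{thm:boundary}
The M\"obius structure of $\di M_\la=S^{2m-1}\subset\C^m$ is that of the
Ptolemy metric
$$d_\la(\xi,\eta)^2=\frac12\max_{|t|\le\pi}
\Big(\cos t-\re\sum_je^{i\la_jt}\eta_j\bar\xi_j\Big).$$
The $\R$-circles through any two distinct points form a projective space
$\R P^{2m-3}$, as they do in $\di\C\hyp^m$. If $\la\ne(1,\dots,1)$, then
$\di M_\la$ is not M\"obius equivalent to the boundary of any rank one
symmetric space with its canonical M\"obius structure.
\end{thm}

The metrics $d_\la$ join the Kor\'anyi metric, $\la=(1,\dots,1)$, to the
chordal metric, $\la\to0$.

The case $c=0$ of Theorem~\ref{thm:main} is Cartan's axiom of planes. The
case of the antiholomorphic planes of a K\"ahler manifold was treated by
Chen and Ogiue \cite{CO}; there the system comes from a given parallel
complex structure. Hamenst\"adt \cite{Ha} proved that a closed manifold with
$\sec\le-1$ and positive hyperbolic rank is locally symmetric, and Connell
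\cite{Co} proved this for homogeneous manifolds. For closed manifolds with
$-1\le\sec\le-1/4$ see \cite{CNS}. Lin and Schmidt \cite{LS} constructed
noncompact manifolds of positive hyperbolic rank that are not locally
homogeneous. Theorem~\ref{thm:rank} replaces the group action by constancy
of the rank. This hypothesis cannot be dropped: for every Hadamard surface
$\Sigma$, the metric $dt^2+e^{2t}g_{\Sigma\times\R^{n-3}}$ has $\sec\le-1$,
and all its geodesics have rank $\ge n-2$.

Our results have two limitations. Unlike \cite{BS}, we start with a manifold
and not with an abstract Ptolemy space. Also, we do not treat $c>n/4$, a
range that contains $\bH\hyp^2$ and the Cayley plane.

The proof has four steps. In sect.~\ref{sect:linear} we show that axiom (I)
forces the system to be the zero set of $c$ skew forms. In
sect.~\ref{sect:curvature} we express the curvature by these forms and
compute their derivatives from the Bianchi identity. This order of argument
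is familiar from work on Osserman manifolds \cite{Ch}, \cite{Ni}, and
curvature tensors with one skew form are studied in \cite{SSS}. In our case
the forms need not satisfy Clifford relations and need not be parallel. In
sect.~\ref{sect:connection} we assemble them into a connection on a bundle
of rank $n+r+1$, where $r\le c$. The main point is that its holonomy group
has dimension $r$. This is the group of Theorem~\ref{thm:local}. In
sect.~\ref{sect:complete} we show that for complete $M$ it has dimension at
most one or acts as in a quaternionic Hopf fibration.

Submersions were used to construct manifolds of higher Euclidean rank in
\cite{SS}. For classification results in which a submersion or foliation of
a space form is given in advance, see \cite{GG}, \cite{BI}.

\section{The model spaces}

\subsection{Fat quotients}\label{subsect:fat}

Let $\ka\in\{-1,0,1\}$, and let $\bT$ be a real vector space of dimension
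$n+r+1$. If $\ka=\pm1$, we equip $\bT$ with a nondegenerate symmetric form
and let $Q$ be a component of $\{\ip zz=\ka\}$. If $\ka=0$, we equip $\bT$
with a linear form $\ell\ne0$ and a nondegenerate symmetric form on
$\ker\ell$, and put $Q=\{\ell=1\}$. Then $Q$ has constant curvature $\ka$.
Its Killing fields are $z\mapsto Kz$, where $K$ lies in the Lie algebra of
the linear group preserving these data.

Let $G$ be a connected Lie subgroup of that group, with Lie algebra $\fg$ of
dimension $r$. For $z\in\bT$ we define a symmetric form on $\fg$ by
$$B_z(K,K')=\ip{Kz}{K'z}.$$
Borrowing a term from \cite{We}, we call $z\in Q$ {\em fat} if
\begin{itemize}
\item $B_z$ is nondegenerate,
\item the {\em horizontal space} $H_z=(\fg z)^\perp\subset T_zQ$ is positive
definite,
\item the skew form $\ip{K\cdot}{\cdot}$ is nondegenerate on $H_z$ for every
nonzero $K\in\fg$.
\end{itemize}
Near a fat point the local orbit space is an $n$-manifold, with the
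Riemannian metric induced from the spaces $H_z$. We call it, and any
rescaling of it, a {\em fat quotient}.

\begin{pro}\label{pro:model}
On a fat quotient, the spaces $E(v)=\{w\in H_z:\ip{\fg v}{w}=0\}$ form a
system of planes of codimension $r$.
\end{pro}

\begin{proof}
Fatness gives the codimension, and skewness gives (I). If $w\in E(v)$, then
$\ip{Kz'}{u}=0$ for every $K\in\fg$, every point $z'$ of the totally
geodesic surface $Q\cap\spn(z,v,w)$ and every vector $u$ tangent to it.
So this surface is horizontal, and its tangent planes are admissible.
Horizontal geodesics project to geodesics, which gives (P).
\end{proof}

The Hopf fibrations exhibit the complex and quaternionic projective and
hyperbolic spaces as fat quotients with $r=1,3$.

\subsection{Quotients by one Killing field}

\begin{pro}\label{pro:one_field}
Every space $M_K$ is a complete fat quotient diffeomorphic to $\R^n$. In type
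(a) we have $-4\le\sec\le-1$, and in type (b) we have $\sec\ge-1$. In both
types every geodesic has hyperbolic rank $n-2$.
\end{pro}

\begin{proof}
Suppose $h\in H_z$ lies in the kernel of $\ip{K\cdot}{\cdot}|H_z$. Then
$Kh=aKz$ for some $a\in\R$. In types (a) and (b) this gives $h=az$, so $h=0$.
In type (c) the components along the axis give $a=0$. Then $h$ is parallel
to the axis and orthogonal to $Kz$, so $h=0$. Thus all points are fat.

In types (b) and (c) the flow has an axis, and every orbit crosses a fixed
hyperplane orthogonal to the axis once and transversally. In type (a) write
$\bT=\C\oplus\R^n$ with the form $-|z_0|^2+|z'|^2$. Put $Jz=(iz_0,0)$ and
$\theta=\arg z_0$. Then $d\theta(Kz)=-\ip{Kz}{Jz}/|z_0|^2$.

We claim that $\ip{Kz}{Jz}\ne0$ on the compact set
$\{|z_0|=1,\ |z'|\le1\}$. Otherwise $z,Jz,Kz$ are mutually orthogonal and
not spacelike. They then span at most a plane, so $Kz=\mu z$. Here
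$\mu\ne0$, and hence $z$ is null. If $\ip zy<0$, then $z+\varepsilon y$ is
timelike for small $\varepsilon>0$. The square of $K(z+\varepsilon y)$ is
$-2\varepsilon\mu^2\ip zy+O(\varepsilon^2)>0$, a contradiction.

So $d\theta(Kz)$ is bounded away from zero on $Q$, and every orbit in the
universal covering crosses $\{\theta=0\}\cong\R^n$ once and transversally.
In all types $M_K$ is complete, because horizontal geodesics are defined for
all time.

O'Neill's formula \cite{ON} gives, for orthonormal $v,w\in H_z$,
\begin{equation}\label{eq:oneill}
\sec(v,w)=\ka+3\,\frac{\ip{Kv}{w}^2}{\ip{Kz}{Kz}}.
\end{equation}
Together with Proposition~\ref{pro:model} this gives the remaining claims,
except for $\sec\ge-4$ in type (a). For that, scale $K$ so that
$\ip{Kz}{Kz}=-1$, and write $Kv=h+\sigma Kz$ with $h\in H_z$. The vector
$K(z\cosh t+v\sinh t)$ is timelike, so
$|h|\,|\tanh t|<|1+\sigma\tanh t|$ for all $t$. Hence
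$|h|\le1-|\sigma|\le1$, and (\ref{eq:oneill}) gives the bound.
\end{proof}

\subsection{The M\"obius structure on $\di M_\la$}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
Since $\ip{Kz}{Kz}\le\ip zz$, the field $K$ is of type (a). So $M_\la$ is a
Hadamard manifold with $\sec\le-1$. The rays from $o=(1,0)$ are the
projections of $s\mapsto(\cosh s,\xi\sinh s)$, $\xi\in S^{2m-1}$. Let $x,y$
be the points with parameter $s>0$ on the rays $\xi\ne\eta$, and put
$$\phi(t)=-\ip{x}{e^{tK}y}
=\cosh^2s\,\cos t-\sinh^2s\,\re\sum_je^{i\la_jt}\eta_j\bar\xi_j.$$
We have $\phi(0)>1$ and $\phi(\pm\pi)<0$. So the maximum of $\phi$ on
$[-\pi,\pi]$ is attained at an interior point $t_0$.

As $\phi(t_0)>1$, the points $x$ and $e^{t_0K}y$ are joined by a spacelike
segment of length $d$, where $\cosh d=\phi(t_0)$. The segment is horizontal
because $\phi'(t_0)=0$. Along it $\theta$ changes by $t_0$, so its lift to
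the universal covering ends on the orbit of $y$. Therefore $d$ is the
distance between $x$ and $y$ in $M_\la$. The square of the visual metric at
$o$ is $\lim_{s\to\infty}e^{d-2s}=d_\la(\xi,\eta)^2$. This metric is Ptolemy
by \cite{FS}.

By (\ref{eq:oneill}) and the proof of Proposition~\ref{pro:model}, the
planes $\hyp^2$ containing the geodesic with velocity $v$ correspond to the
lines in $E(v)/\R v\cong\R^{2m-2}$. This describes the $\R$-circles.

Bourdon \cite{Bo} proved that a M\"obius embedding of the boundary of a rank
one symmetric space with maximal curvature $-1$ into the boundary of a
CAT$(-1)$ space extends to an isometric embedding. Thus a M\"obius
equivalence would make $M_\la$ symmetric, with Jacobi eigenvalues in
$\{-1,-4\}$. By (\ref{eq:oneill}), each $-1-3\la_j^2$ is a Jacobi eigenvalue
at $o$. So all $\la_j$ would be equal to $1$.
\end{proof}

\section{Systems of planes in a vector space}\label{sect:linear}

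In this section $V$ is a real vector space of dimension $n>3c$, and
$v\mapsto E(v)$ is a smooth family of subspaces of codimension $c$ that
satisfies (I). We put
$$I=\{(v,w):v,w\ne0,\ w\in E(v)\}.$$
Let $N(v)\subset V^*$ be the annihilator of $E(v)$. A pair $(w_1,w_2)$ of
nonzero vectors is {\em independent} if $N(w_1)\cap N(w_2)=0$. This is an
open condition. Any three nonzero vectors $w_i$ lie in a common $E(v)$:
take $0\ne v\in\bigcap_iE(w_i)$.

\subsection{Linearization}

\begin{pro}\label{pro:linear}
There are a $c$-dimensional space $W$ and a skew map $\Om:V\times V\to W$
such that $\Om(v,\cdot)$ is onto with kernel $E(v)$ for every $v\ne0$. The
bilinear forms vanishing on $I$ are exactly the forms $\alpha\circ\Om$,
$\alpha\in W^*$. Independent pairs are dense in $V\times V$.
\end{pro}

\begin{proof}
We may assume $c\ge1$. For a subspace $L\subset V$, let $\Ga(L)$ be the space
of linear maps $s:L\to V^*$ with $s(w)\in N(w)$ for all nonzero $w\in L$.

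\smallskip
{\em Step 1. For $v\ne0$ there is a subspace $\Ga_v\subset\Ga(E(v))$ such
that evaluation $\Ga_v\to N(w)$ is bijective for every nonzero $w\in E(v)$.}

Choose a smooth frame $\nu_1,\dots,\nu_c$ of $N$ near $v$, and put
$$s_i(w)(u)=\frac{d}{dt}\Big|_{t=0}\nu_i(v+tu)(w).$$
Let $0\ne w\in E(v)$ and $u\in E(w)$. Then $w\in E(v+tu)$ by (I), so
$s_i(w)(u)=0$. Thus $s_i\in\Ga(E(v))$.

The set $I$ is a manifold. Its tangent space at $(v,w)$ consists of the
pairs $(u,u')$ with $s_i(w)(u)+\nu_i(v)(u')=0$ for all $i$. The first
projection of $I$ is a submersion, and by symmetry so is the second. Hence
these equations can be solved for $u$, whatever $u'$ is. So the $s_i(w)$ are
linearly independent, and we let $\Ga_v$ be the span of the $s_i$.

\smallskip
{\em Step 2. Independent pairs are dense in $E(v)\times E(v)$, and hence in
$V\times V$.}

Any other pair of nonzero vectors satisfies $s(w_1)=s'(w_2)$ for some nonzero
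$s,s'\in\Ga_v$. By Step 1 the map $s'$ is injective, so $w_2$ is determined
by $w_1$ and the point $[s:s']\in\R P^{2c-1}$. Such pairs therefore lie in a
semialgebraic set of dimension at most $(n-c)+(2c-1)<2(n-c)$.

\smallskip
{\em Step 3. If $L\subset E(v)$ contains an independent pair $(w_1,w_2)$,
then every $s\in\Ga(L)$ is the restriction of an element of $\Ga_v$.}

Subtracting an element of $\Ga_v$, we may assume $s(w_1)=0$. Choose
$t\in\Ga_v$ with $t(w_1+w_2)=s(w_1+w_2)=s(w_2)$. Then
$t(w_1)\in N(w_1)\cap N(w_2)$, so $t=0$ and $s(w_2)=0$. The same holds for
all vectors of $L$ near $w_2$. Hence $s=0$.

\smallskip
{\em Step 4. Evaluation $\Ga(V)\to N(w)$ is bijective for every $w\ne0$.}

By Steps 2 and 3, the restriction of $s\in\Ga(V)$ to any $E(v)$ lies in
$\Ga_v$. If $s(w)=0$, then $s$ vanishes on every $E(v)$ containing $w$, and
these subspaces cover $V$. So evaluation is injective, and it suffices to
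prove surjectivity at one point.

By Step 2 and Baire's theorem there is $w_0$ for which the open set
$U=\{w:(w_0,w)\text{ is independent}\}$ is dense. Let $\nu\in N(w_0)$. For
$w\in U$ choose $v$ with $w_0,w\in E(v)$, take $t\in\Ga_v$ with
$t(w_0)=\nu$, and put $s(w)=t(w)$. By Step 3 for $L=\spn(w_0,w)$, this does
not depend on $v$.

Since any three vectors lie in a common $E(v)$, the map $s$ is homogeneous,
and $s(w+w')=s(w)+s(w')$ whenever $w,w',w+w'\in U$. As $U$ is open and dense,
$s$ extends to a linear map on $V$. Indeed, $s(w+u)-s(u)$ takes the same
value at any $u,u'\in U\cap(U-w)$ with $u-u'\in U$. Comparison with a third
vector shows that it does not depend on $u$ at all, and this value is the
extension. By continuity the extension lies in $\Ga(V)$. Its value at $w_0$
is $\nu$.

\smallskip
Finally, $\Ga(V)$ is the space of bilinear forms vanishing on $I$. These
forms are skew because $v\in E(v)$. We put $W=\Ga(V)^*$ and
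$\Om(v,w)(s)=s(v)(w)$.
\end{proof}

\subsection{Three algebraic lemmas}

For a 1-form $\sigma$ whose values are linear maps defined on $W$, we put
$$(\sigma\wedge\Om)(u,v,w)
=\sigma_u\Om(v,w)+\sigma_v\Om(w,u)+\sigma_w\Om(u,v).$$

\begin{lem}\label{lem:wedge}
If $\sigma\wedge\Om=0$, then $\sigma=0$.
\end{lem}

\begin{proof}
For $v,w\in E(u)$ we get $\sigma_u\Om(v,w)=0$. For $\alpha\ne0$ the form
$\alpha\circ\Om$ is nondegenerate. It cannot vanish on $E(u)$, whose
dimension exceeds $n/2$. So the vectors $\Om(v,w)$ with $v,w\in E(u)$
span $W$.
\end{proof}

\begin{lem}\label{lem:three_form}
Let $\psi$ be a $W^*$-valued 3-form such that $\psi(u,v,w)$ annihilates
$\Om(v,w)$ for all $u,v,w$. Then $\psi=0$.
\end{lem}

\begin{proof}
Differentiate the hypothesis in $w$ at a point $(v,w)\in I$. Since
$\Om(v,\cdot)$ is onto, we get $\psi(u,v,w)=0$. By
Proposition~\ref{pro:linear}, $\psi(u,\cdot,\cdot)=\theta_u\circ\Om$ for a
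linear map $\theta_u$. Then $\theta_u\Om(u,\cdot)=0$, so $\theta_u=0$.
\end{proof}

\begin{lem}\label{lem:squares}
Let $V$ be Euclidean, and let $\rho$ be an algebraic curvature tensor with
$\rho(w,v)v=0$ for $(v,w)\in I$. Then there is a unique symmetric form $h$
on $W$ such that
\begin{equation}\label{eq:rho}
\begin{split}
\ip{\rho(x,y)z}{w}={}&2h(\Om(x,y),\Om(w,z))+h(\Om(x,z),\Om(w,y))\\
&-h(\Om(y,z),\Om(w,x)).
\end{split}
\end{equation}
\end{lem}

\begin{proof}
The symmetric operator $\rho(\cdot,v)v$ vanishes on $E(v)$. Hence
$\ip{\rho(w,v)v}{w}=3h_v(\Om(v,w),\Om(v,w))$ for all $w$, with a unique form
$h_v$ that is continuous in $v\ne0$. The left side is symmetric in $v,w$.
Apply this symmetry to the pair $(v,w+\varepsilon u)$, where $(v,w)\in I$,
divide by $\varepsilon^2$ and let $\varepsilon\to0$. We get $h_v=h_w$. Any
two vectors lie in a common $E(v)$, so $h=h_v$ is constant. Both sides of
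(\ref{eq:rho}) are now curvature tensors with the same sectional curvatures.
\end{proof}

\section{The curvature tensor}\label{sect:curvature}

From here to the end of sect.~\ref{sect:complete}, $M$ carries a system of
planes of codimension $c\le n/4$. Of axiom (P) we use only the following
consequence.

\begin{itemize}
\item[(P$'$)] If $v,w$ span an admissible plane, then $R(v,w)$ preserves this
plane, and the parallel transport of the plane along the geodesic with
velocity $v$ is admissible for small times.
\end{itemize}

We write $R(x,y,z,w)=\ip{R(x,y)z}{w}$, with the sign for which
$\sec(v,w)=R(v,w,w,v)$ when $v,w$ are orthonormal.

\subsection{The curvature of admissible planes}

\begin{lem}\label{lem:schur}
All admissible planes have the same sectional curvature $\ka$.
\end{lem}

\begin{proof}
By (P$'$), admissible planes are critical points of $\sec$ on the
Grassmannian of $T_pM$. They are parametrized by a connected manifold, so
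they have a common curvature $\ka(p)$, which is smooth in $p$.

Given $u\in T_pM$, choose an orthonormal pair $v,w\perp u$ with $w\in E(v)$.
This is possible because $n-c\ge3$. By criticality and the second Bianchi
identity,
$$d\ka(u)=(\nabla_uR)(v,w,w,v)
=-(\nabla_vR)(w,u,w,v)-(\nabla_wR)(u,v,w,v).$$
Both terms vanish by (P$'$), applied along the geodesics with velocities $v$
and $w$.
\end{proof}

We scale the metric so that $\ka\in\{-1,0,1\}$, and put
$$\rho(x,y)z=R(x,y)z-\ka\big(\ip yz\,x-\ip xz\,y\big).$$
Then $\rho(w,v)v=0$ for $w\in E(v)$, and $\rho$ satisfies the second Bianchi
identity.

By Proposition~\ref{pro:linear}, the bilinear forms vanishing on admissible
pairs form a space of dimension $c$ at each point. Locally this space is cut
out by finitely many linear equations with smooth coefficients. Thus we
obtain a smooth bundle $\cW$ of rank $c$ and a smooth $\cW$-valued 2-form
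$\Om$. Lemma~\ref{lem:squares} gives a smooth symmetric form $h$ on $\cW$,
which may be degenerate or indefinite.

\subsection{The structure equation}

\begin{lem}\label{lem:skew}
There is a connection on $\cW$ for which $(\nabla_u\Om)(v,w)$ is skew in
$u,v,w$.
\end{lem}

\begin{proof}
Start with any connection. By (P$'$), $(\nabla_v\Om)(v,\cdot)$ vanishes on
$E(v)$. So it equals $\Theta(v)\Om(v,\cdot)$, where $\Theta(v)\in\End\cW$ is
smooth in $v\ne0$ and homogeneous of degree one.

Let $(v_1,v_2)$ be an independent pair and $\xi\in\cW$. There is $w$ with
$\Om(v_1,w)=\xi$ and $\Om(v_2,w)=0$. For $v=av_1+bv_2$ we have
$(\nabla_v\Om)(v,w)=a\Theta(v)\xi$. The left side is a quadratic form in
$(a,b)$ that vanishes for $a=0$. So $\Theta(v)\xi$ is linear in $(a,b)$.
Independent pairs are dense, and hence $\Theta$ is linear. The connection
$\nabla-\Theta$ has the required property.
\end{proof}

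\begin{pro}\label{pro:structure}
There are a quotient bundle $\cV$ of $\cW$, of rank $r\le c$, on which $h$
induces a nondegenerate form, a connection on $\cV$ preserving $h$, and an
$\End\cV$-valued 1-form $S$ with the following property. The image $A$ of
$\Om$ in $\cV$ satisfies
\begin{equation}\label{eq:structure}
(\nabla_uA)(v,w)=S_uA(v,w)-S_vA(w,u)-S_wA(u,v).
\end{equation}
\end{pro}

\begin{proof}
We use the connection of Lemma~\ref{lem:skew} and denote the 3-form
$\nabla\Om$ by $\phi$. By (\ref{eq:rho}),
$$\rho(x,y,w,v)=3h(\Om(x,y),\Om(v,w))$$
when $(x,y)$ is one of the pairs $(v,w)$, $(w,u)$, $(u,v)$. Differentiate
these three equalities in the directions $u$, $v$, $w$ respectively and add
them. The left sides add up to zero by the Bianchi identity. The right sides
add up to three times the value of $\psi(u,v,w)$ on $\Om(v,w)$, where
$$\psi=\nabla h\wedge\Om+4h(\phi,\cdot).$$
By Lemma~\ref{lem:three_form}, $\psi=0$. That is,
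\begin{equation}\label{eq:dh}
(\nabla h)(\xi,\cdot)\wedge\Om=-4h(\xi,\phi)\qquad\text{for all }\xi\in\cW.
\end{equation}

By Lemma~\ref{lem:wedge}, the bundle map $\sigma\mapsto\sigma\wedge\Om$ has a
smooth left inverse. Therefore, if $\xi$ is parallel along a curve, then
(\ref{eq:dh}) gives a homogeneous linear differential equation for the
covector $h(\xi,\cdot)$. So $\ker h$ is a parallel subbundle. We put
$\cV=\cW/\ker h$.

On $\cV$ write $\nabla_uh=4h(S_u\cdot,\cdot)$. Then $S_u$ is $h$-symmetric,
and (\ref{eq:dh}) becomes $\nabla A=-S\wedge A$. The connection $\nabla+2S$
preserves $h$ and satisfies (\ref{eq:structure}).
\end{proof}

From now on $\nabla$ denotes this last connection. For $x\ne0$ the map
$A(x,\cdot)$ is onto. Its kernels satisfy (I), so the results of
sect.~\ref{sect:linear} apply with $A,r$ in place of $\Om,c$. We define
$A_x^*:\cV\to TM$ by $\ip{A_x^*\xi}{y}=h(\xi,A(x,y))$. Then $A_x^*\xi\ne0$
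whenever $x\ne0$ and $\xi\ne0$. Formula (\ref{eq:rho}) reads
\begin{equation}\label{eq:gauss}
\rho(x,y)u=-2A_u^*A(x,y)-A_y^*A(x,u)+A_x^*A(y,u).
\end{equation}

\section{The canonical connection}\label{sect:connection}

\subsection{Definition and curvature}

Let $\cT=\R e\oplus TM\oplus\cV$. We give $TM\oplus\cV$ the sum of the metric
and $h$. If $\ka=\pm1$, we let $e$ be orthogonal to this subbundle, with
$\ip ee=\ka$. If $\ka=0$, we let $\ell$ be the coefficient of $e$. These data
are preserved by the connection
\begin{equation}\label{eq:D}
\begin{aligned}
D_xe&=x,\\
D_xu&=\nabla_xu-\ka\ip xu\,e+A(x,u),\\
D_x\xi&=\nabla_x\xi-A_x^*\xi,
\end{aligned}
\end{equation}
where $u$ and $\xi$ are sections of $TM$ and $\cV$.

Let $F$ be the curvature of $D$. Direct differentiation gives
$F(x,y)e=2A(x,y)$ and
\begin{align*}
F(x,y)u={}&\rho(x,y)u-A_x^*A(y,u)+A_y^*A(x,u)\\
&+(\nabla_xA)(y,u)-(\nabla_yA)(x,u).
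\end{align*}
By (\ref{eq:gauss}) and (\ref{eq:structure}), this simplifies to
\begin{equation}\label{eq:F}
F(x,y)e=2A(x,y),\qquad F(x,y)u=-2(A_u^*+S_u)A(x,y).
\end{equation}

\begin{lem}\label{lem:flat}
If $A(y,z)=0$, then $F(y,z)=0$.
\end{lem}

\begin{proof}
By (\ref{eq:F}), for any such pair $F(y,z)$ vanishes on $\R e\oplus TM$. So
it is an $h$-skew endomorphism of $\cV$. Consider
$$L=\{x:A(x,y)=A(x,z)=0\},\qquad\dim L\ge n-2r.$$
Take $x\in L$ and any tangent vector $u$. Extend $x,y,z,u$ to vector fields
whose covariant derivatives vanish at the given point. There the Bianchi
identity of $D$ says that the cyclic sum over $x,y,z$ of
$$D_x\big(F(y,z)u\big)-F(y,z)D_xu$$
is zero. At that point $A(y,z)=0$, and $(\nabla_xA)(y,z)=0$ by
(\ref{eq:structure}). So the first term vanishes by (\ref{eq:F}), and the
same holds for its cyclic permutations. What remains is
$$F(y,z)A(x,u)+F(z,x)A(y,u)+F(x,y)A(z,u)=0.$$
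Pairing with $\eta\in\cV$, we obtain
$$A_x^*F(y,z)\eta=-A_y^*F(z,x)\eta-A_z^*F(x,y)\eta.$$

Suppose $F(y,z)\eta\ne0$. Then the left side is an injective linear function
of $x\in L$. By skewness the right side lies in
$A_y^*(\eta^\perp)+A_z^*(\eta^\perp)$, which has dimension at most $2r-2$.
Thus $n-2r\le2r-2$, contrary to $n\ge4r$.
\end{proof}

\subsection{Holonomy}

By Lemma~\ref{lem:flat} and Proposition~\ref{pro:linear}, there is a bundle
map $\cV\to\End\cT$, $\xi\mapsto K_\xi$, with $F(x,y)=2K_{A(x,y)}$. By
(\ref{eq:F}),
\begin{equation}\label{eq:K}
K_\xi e=\xi,\qquad\ip{K_\xi u}{w}=-h(\xi,A(u,w))\quad(u,w\in TM).
\end{equation}
In particular, the image $\cK$ of this map is a subbundle of rank $r$.

\begin{pro}\label{pro:holonomy}
The holonomy algebra of $D$ at $p\in M$ is $\cK_p$.
\end{pro}

\begin{proof}
Let $\sigma_x\xi$ be the class of $(D_xK)_\xi$ in $\End\cT/\cK$. The Bianchi
identity for $F=2K_A$, taken modulo $\cK$, is $\sigma\wedge A=0$. By
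Lemma~\ref{lem:wedge}, $\sigma=0$. Thus $\cK$ is parallel. It is spanned by
the values of $F$, and the Ambrose--Singer theorem \cite[II.8]{KN} gives the
claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We may assume that $M$ is simply connected. Fix $p_0\in M$ and put
$\bT=\cT_{p_0}$. Let $Q\ni e$ be as in sect.~\ref{subsect:fat}, and let $G$
be the holonomy group at $p_0$. It is connected, with Lie algebra
$\fg=\cK_{p_0}$ of dimension $r$.

The parallel transports $\tau:\cT_p\to\bT$ along all paths form a connected
principal $G$-bundle $P\to M$ with a connection \cite[II.7]{KN}. We define
the $G$-equivariant {\em developing map}
$$f:P\to Q,\qquad f(\tau)=\tau(e).$$
Let $z=f(\tau)$. Since $D_xe=x$, the differential of $f$ takes the horizontal
lift of $x\in T_pM$ to $\tau(x)$. Since $\fg=\tau\cK_p\tau^{-1}$, formula
(\ref{eq:K}) shows that it takes the vertical space onto
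$\fg z=\tau(\cV_p)$. Hence $f$ is a local diffeomorphism, $B_z$ is
nondegenerate, and $\tau:T_pM\to H_z$ is an isometry. By the second formula
in (\ref{eq:K}), the point $z$ is fat. Thus $M=P/G$ is locally a fat quotient
of $Q$.
\end{proof}

\begin{rem}
For $M=M_K$, the connection (\ref{eq:D}) is the one induced by ordinary
differentiation in $\bT$ along horizontal curves. Its holonomy algebra is
$\R K$. So the metric determines $\R K$ up to conjugacy, and $M_\la$
determines the numbers $\la_j$ up to order.
\end{rem}

\section{Complete manifolds}\label{sect:complete}

Now let $M$ be complete and simply connected. If $r=0$, then $\rho=0$ and $M$
is a space form. So we assume $r\ge1$. Let $\nu$ be the index of the form on
$\bT$, or on $\ker\ell$ if $\ka=0$. We have
\begin{equation}\label{eq:rank}
\nu\le r+1,\qquad\rank K\ge n\ge4r\quad\text{for }0\ne K\in\fg,
\end{equation}
where the rank estimate comes from fatness.

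\subsection{The image of the developing map}

Let $\cO$ be the component of $\{z\in Q:\det B_z\ne0\}$ that contains $f(P)$.

\begin{lem}\label{lem:covering}
The map $f:P\to\cO$ is a covering, and so all points of $\cO$ are fat. A
geodesic of $Q$ that is horizontal at a point of $\cO$ lies in $\cO$.
\end{lem}

\begin{proof}
Let $z(t)$, $0\le t\le1$, be a smooth path in $\cO$ starting at $f(\tau)$.
Write the component of $z'(t)$ along the orbit as $K(t)z(t)$. Solve
$g'=K(t)g$, $g(0)=1$, in $G$. The path $g^{-1}z$ is then horizontal. Its lift
from $\tau$ is horizontal in $P$ and lies over a path of the same speed in
$M$. Since $M$ is complete, this lift exists on all of $[0,1]$. Applying
$g(t)$, we obtain a lift of $z$. So the local diffeomorphism $f$ is a
covering.

By (\ref{eq:D}), $f$ maps horizontal lifts of geodesics of $M$ to geodesics
of $Q$. This gives the second claim.
\end{proof}

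\begin{lem}\label{lem:kernel}
Let $0\ne K\in\fg$ and $Ky=0$, where $y\in\ker\ell$ if $\ka=0$. If
$y\perp\fg z$ for some $z\in\cO$, then $y=0$.
\end{lem}

\begin{proof}
We have $y=az+u$ with $u\in H_z$. For $w\in H_z$ we get
$\ip{Ku}{w}=-a\ip{Kz}{w}=0$. So $u=0$ by fatness. Then $aKz=0$, and hence
$a=0$.
\end{proof}

\begin{pro}\label{pro:onto}
If $\ka\le0$, then $\cO=Q$.
\end{pro}

\begin{proof}
Suppose that $y\in Q$ is a boundary point of $\cO$. Choose $z_i\in\cO$ such
that $z_i\to y$ and $H_{z_i}\to H$. Then $H\subset T_yQ$ is orthogonal to
$\fg y$. It contains spacelike vectors, because $\dim H=n>\nu$.

A geodesic from $y$ with spacelike velocity in $H$ is a limit of horizontal
geodesics of $\cO$. So it lies in the closure of $\cO$ and is orthogonal to
the orbits. By Lemma~\ref{lem:covering} it does not meet $\cO$, since
$y\notin\cO$. Hence $\det B$ vanishes along it. The multiples of the points
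of these geodesics fill an open subset of $L=\R y\oplus H$. Therefore the
homogeneous polynomial $\det B_z$ vanishes on $L$.

Choose $z\in L$ where the rank of $B_z$ is maximal, and
$0\ne K\in\ker B_z$. For $v\in L$ write
$B_{z+tv}=B_z+tC_v+t^2B_v$, where $C_v$ is linear in $v$. The rank is
constant near $z$. So there is a smooth curve $K(t)\in\ker B_{z+tv}$ with
$K(0)=K$. Pairing it with $K$ gives
$$C_v(K(t),K)+tB_v(K(t),K)=0.$$
At $t=0$ we get $C_v(K,K)=0$. Hence $L'=\{v\in L:C_v(\cdot,K)=0\}$ has
codimension at most $r-1$ in $L$, and at most $2r-1$ in $\bT$. For $v\in L'$
the same equation gives $\ip{Kv}{Kv}=0$. So $KL'$ is totally isotropic, and
$$\rank K\le(2r-1)+\nu\le3r.$$
This contradicts (\ref{eq:rank}).
\end{proof}

When $\cO=Q$, the universal covering $\widetilde Q$ covers $P$. The fibration
$\widetilde Q\to M$ has connected fibers, because $M$ is simply connected.
Thus $M$ is the orbit space of $\fg$ in $\widetilde Q$, and it remains to
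find $\fg$.

\subsection{The holonomy algebra}

\begin{lem}\label{lem:definite}
If $\ka\ge0$, then $\nu=0$.
\end{lem}

\begin{proof}
Let $\ka=1$ and $z\in\cO$. By Lemma~\ref{lem:covering}, $\cO$ contains the
unit $n$-sphere of $\R z\oplus H_z$. If $y$ is a timelike vector, this sphere
contains a point $z'$ orthogonal to $y$ and $\fg y$. Then $y\in H_{z'}$,
which is impossible.

Let $\ka=0$. By fatness, $K\mapsto Ky$ is injective on $\fg$ for
$0\ne y\in H_z$, and hence for generic $y\in\ker\ell$. If $\nu>0$, choose such
a $y$ timelike. The affine map $Q\to\fg^*$ that sends $z$ to the form
$K\mapsto\ip{Kz}{y}$ is then onto. At a zero of this map we have $y\in H_z$.
This is impossible, since $\cO=Q$.
\end{proof}

\begin{lem}\label{lem:real_spectrum}
A skew operator $Z$ with real spectrum, on a space of index $\nu$, has rank
at most $2\nu$.
\end{lem}

\begin{proof}
If $Z\ne0$, it has a null eigenvector $y$. Indeed, take an eigenvector with
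nonzero eigenvalue or, if $Z$ is nilpotent, a nonzero vector in both the
kernel and the image. Pass to $y^\perp/\R y$, and repeat until the induced
operator is zero. We obtain a totally isotropic subspace $L$ with
$Z(L^\perp)\subset L$. Hence $\rank Z\le2\dim L\le2\nu$.
\end{proof}

\begin{pro}\label{pro:quaternionic}
If $\ka\le0$ and $r\ge2$, then $\ka=-1$ and $M=\bH\hyp^{n/4}$.
\end{pro}

\begin{proof}
No nonzero element of $\fg$ has real spectrum. For $\ka=-1$ this follows from
Lemma~\ref{lem:real_spectrum} and (\ref{eq:rank}), since $2r+2<4r$. For
$\ka=0$ such an element would be a translation of the Euclidean space $Q$,
which has rank one.

The bracket of $\fg$ with its radical consists of nilpotent matrices. A
noncompact semisimple linear Lie algebra also contains nonzero nilpotent
matrices. Therefore $\fg=\fz\oplus\fk$, where $\fz$ is the center and $\fk$ is
compact semisimple.

We claim that there is a positive definite $\fg$-invariant subspace $Y\ne0$
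with $Y\perp\fg z$ for some $z\in Q$.

Let $\ka=0$. A compact group has a fixed point in $Q=\cO$, so $\fk=0$. Let
$Y$ be the orthogonal complement of the common kernel of the linear parts of
$\fg$. The fields of $\fg$ project to commuting affine fields on $Y$. A
generic one has a unique zero, which is then a zero of all of them. Any $z$
over this zero has the required property.

Let $\ka=-1$. It suffices to find a positive definite invariant $Y\ne0$,
since we can then take $z\in Y^\perp\cap Q$. For $Z\in\fz$ write $Z=Z'+Z''$,
where $Z'$ is semisimple with imaginary spectrum and $Z''$ commutes with it
and has real spectrum. Both parts are skew and commute with $\fg$. The map
$Z\mapsto Z'$ is linear and injective on $\fz$.

If $\dim\fz\ge2$, then the real weight spaces of the operators $Z'$ give an
orthogonal $\fg$-invariant decomposition of $\bT$ with at least two
summands. If $z\in Q$ and a timelike vector $y$ lay in different summands, we
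would have $y\in H_z$. So some summand is positive definite, and we take it
as $Y$.

If $\dim\fz\le1$, write $\fz=\R Z$. The subspace $\ker Z''$ is invariant. By
Lemma~\ref{lem:real_spectrum} its dimension is at least $n-r-1>\nu$, so it
contains a spacelike vector. The group $G$ acts on it with compact closure
and preserves a Euclidean inner product. Diagonalize the form
$\ip\cdot\cdot$ with respect to this product, and let $Y$ be the sum of the
positive eigenspaces. The claim is proved.

By Lemma~\ref{lem:kernel}, every nonzero element of $\fg$ is invertible on
$Y$. Any two-dimensional abelian subalgebra of $\so(Y)$ contains a nonzero
singular element. Hence $\fg$ has rank one, and $\fg=\su(2)$. In particular
$\ka=-1$.

The compact group $G$ preserves an orthogonal splitting
$\bT=\bT^-\oplus\bT^+$ into a negative and a positive definite subspace, and
$\dim\bT^-=\nu\le4$. There is no zero weight in $\bT^-$, because $Kz\ne0$ for
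$z\in Q$ and $K\ne0$. So $\bT^-$ is the standard representation $\bH$, with
weights $\pm1$. Thus $\nu=4$, and all orbits are negative definite.

It follows that $Kz$ is timelike for every timelike $z$ and $K\ne0$. This
forces the weights of $\bT^+$ to have absolute value at most one. They are
nonzero by Lemma~\ref{lem:kernel}, applied with $z\in\bT^-$. So
$\bT^+=\bH^{n/4}$, and $G$ acts on $\bT$ by multiplication by unit
quaternions. The orbit space is $\bH\hyp^{n/4}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\ka=1$. By Lemma~\ref{lem:definite}, $Q=S^{n+r}$. For every $y\in\bT$,
a great $n$-sphere contained in $\cO$ meets $(\fg y)^\perp$. By
Lemma~\ref{lem:kernel}, all nonzero elements of $\fg$ are invertible. Hence
$\cO=Q$, and $f$ is a diffeomorphism. So $G$ is compact and acts freely and
linearly on the sphere. Such an action is the complex or the quaternionic
Hopf action, and $M$ is $\C P^{n/2}$ or $\bH P^{n/4}$.

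Let $\ka\le0$. By Proposition~\ref{pro:quaternionic} we may assume
$\fg=\R K$. By Proposition~\ref{pro:onto}, all points of $Q$ are fat. If
$\ka=0$, then $K$ is a Killing field of $\R^{n+1}$ without zeros, and fatness
on its axis says that it is of type (c). If $\ka=-1$, then $K$ is invertible
by Lemma~\ref{lem:kernel}, since $\ker K\perp Kz$ for every $z$. It is of
type (a) if $h<0$, and of type (b) if $h>0$. In each case $n$ is even by
fatness, and $M=M_K$.

The last assertion of the theorem follows from Propositions~\ref{pro:model}
and~\ref{pro:one_field}.\qed

\section{Manifolds of constant hyperbolic rank}

Let $M$ be as in Theorem~\ref{thm:rank}, with $\sec\le-1$ or $\sec\ge-1$.
Define $\rho$ as in sect.~\ref{sect:curvature}, with $\ka=-1$. The sectional
curvature of $\rho$ does not change sign. So, if it vanishes on
$\spn(v,w)$, then
\begin{equation}\label{eq:extremal}
\rho(w,v)v=\rho(v,w)w=0,\qquad(\nabla\rho)(v,w,w,v)=0.
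\end{equation}

For $v\ne0$ let $\gamma$ be the geodesic with velocity $v$. We define $E(v)$
as the space of initial values of the parallel fields $Y$ along $\gamma$ with
$\rho(Y,\gamma')\gamma'\equiv0$. It contains $v$ and has codimension
$c=n-1-k$.

The family $E$ is smooth by a standard argument, cf.\ \cite{CNS}. Given
$v_0$, for large $a$ the semidefinite form
$\int_{-a}^a\rho(Y,\gamma',\gamma',Y)\,dt$ has kernel $E(v_0)$. For nearby $v$
its kernel contains $E(v)$ and cannot have larger dimension, so it equals
$E(v)$.

\subsection{The incidence axiom}

\begin{lem}\label{lem:symmetry}
The family $E$ satisfies (I).
\end{lem}

\begin{proof}
Consider the distribution $v\mapsto E(v)\cap v^\perp$ on the unit sphere of
$T_pM$. Let $v(s)$ be a unit speed curve tangent to it. On the surface
$\exp_p(tv(s))$ let $T=\partial_t$, and let $Y$ be the field that is parallel
in $t$ and equals $v'(s)$ at $t=0$. Then $\partial_s=\sinh t\,Y$ and
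$\nabla_sT=\cosh t\,Y$.

Put $C=\nabla_sY+\cosh t\,T$. By (\ref{eq:extremal}),
$$\nabla_tC=\sinh t\,\rho(T,Y)Y=0.$$
Differentiating $\rho(Y,T)T=0$ in $s$, we get
$$\rho(C,T)T=-\sinh t\,(\nabla_Y\rho)(Y,T)T.$$
For any vector $u$, the Bianchi identity gives
$$(\nabla_Y\rho)(Y,T,T,u)
=-(\nabla_u\rho)(T,Y,T,Y)-(\nabla_T\rho)(Y,u,T,Y).$$
Both terms vanish, because (\ref{eq:extremal}) holds for $T,Y$ along the
whole geodesic. So $C$ is parallel and $\rho(C,T)T=0$. At $t=0$ this says
that $v''+v\in E(v)$.

Thus the acceleration in the sphere of every such curve lies in the
distribution. In particular, the geodesics of the connection induced on the
distribution by orthogonal projection are great circles. So a great circle
that is tangent to the distribution at one point is tangent to it everywhere.
This is (I).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rank}}

Property (P$'$) holds by (\ref{eq:extremal}) and the definition of $E$, and
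(I) holds by Lemma~\ref{lem:symmetry}. The inequality $k\ge3n/4-1$ means
$c\le n/4$. So the proof of Theorem~\ref{thm:main} applies with $\ka=-1$.
It shows that $M$ is $\hyp^n$, $\bH\hyp^{n/4}$, or $M_K$ of type (a) or (b).
Assertions (i) and (ii) follow from Proposition~\ref{pro:one_field} and
(\ref{eq:oneill}).

Finally, assume only that $k\ge n/2$. Then $v\mapsto E(v)^\perp$ is a field of
$c$-planes on $S^{n-1}$ with $2c\le n-1$. By \cite[\S27]{St}, the sphere then
has $c$ pointwise independent vector fields. Write $n=2^{4a+b}(2l+1)$ with
$0\le b\le3$. Adams' theorem \cite{Ad} gives $c\le8a+2^b-1$. Together with
$c\le n/2-1$, this implies $c\le n/4$ unless $n=8,16,24,32$.\qed

\begin{thebibliography}{CNS}

\bibitem[Ad]{Ad} J.~F.~Adams, Vector fields on spheres, Ann. of Math. 75
(1962), 603--632.

\bibitem[BI]{BI} G.~B\u{a}di\c{t}oiu, S.~Ianu\c{s}, Semi-Riemannian
submersions from real and complex pseudo-hyperbolic spaces,
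arXiv:math/0005228.

\bibitem[Bo]{Bo} M.~Bourdon, Sur le birapport au bord des
CAT$(-1)$-espaces, Publ. Math. IH\'ES 83 (1996), 95--104.

\bibitem[BS]{BS} S.~Buyalo, V.~Schroeder, Incidence axioms for the boundary
at infinity of complex hyperbolic spaces, arXiv:1409.0984.

\bibitem[CO]{CO} B.-Y.~Chen, K.~Ogiue, Some characterizations of complex
space forms, Duke Math. J. 40 (1973), 797--799.

\bibitem[Ch]{Ch} Q.-S.~Chi, A curvature characterization of certain locally
rank-one symmetric spaces, J. Differential Geom. 28 (1988), 187--202.

\bibitem[Co]{Co} C.~Connell, A characterization of homogeneous spaces with
positive hyperbolic rank, Geom. Dedicata 93 (2002), 205--233.

\bibitem[CNS]{CNS} C.~Connell, T.~Nguyen, R.~Spatzier, Hyperbolic rank
rigidity for manifolds of $\frac14$-pinched negative curvature,
arXiv:1705.02437.

\bibitem[FS]{FS} T.~Foertsch, V.~Schroeder, Hyperbolicity, CAT$(-1)$-spaces
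and the Ptolemy inequality, Math. Ann. 350 (2011), 339--356.

\bibitem[GG]{GG} D.~Gromoll, K.~Grove, The low-dimensional metric foliations
of Euclidean spheres, J. Differential Geom. 28 (1988), 143--156.

\bibitem[Ha]{Ha} U.~Hamenst\"adt, A geometric characterization of negatively
curved locally symmetric spaces, J. Differential Geom. 34 (1991), 193--221.

\bibitem[KN]{KN} S.~Kobayashi, K.~Nomizu, Foundations of differential
geometry, Vol.~I, Interscience, 1963.

\bibitem[LS]{LS} S.~Lin, B.~Schmidt, Manifolds with many hyperbolic planes,
arXiv:1612.02022.

\bibitem[Ni]{Ni} Y.~Nikolayevsky, Osserman conjecture in dimension
$n\ne8,16$, Math. Ann. 331 (2005), 505--522.

\bibitem[ON]{ON} B.~O'Neill, Semi-Riemannian geometry, Academic Press, 1983.

\bibitem[SSS]{SSS} B.~Schmidt, K.~Shankar, R.~Spatzier, Almost isotropic
K\"ahler manifolds, arXiv:1808.02475.

\bibitem[SS]{SS} R.~Spatzier, M.~Strake, Some examples of higher rank
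manifolds of nonnegative curvature, Comment. Math. Helv. 65 (1990), 299--317.

\bibitem[St]{St} N.~Steenrod, The topology of fibre bundles, Princeton
University Press, 1951.

\bibitem[We]{We} A.~Weinstein, Fat bundles and symplectic manifolds, Adv.
Math. 37 (1980), 239--250.

\end{thebibliography}
\end{document}
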